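\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Martin kernels for the $p$-Laplacian in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spherical $p$-harmonic eigenvalue problem has exactly two normalized positive solutions in every domain of the sphere with non-polar complement, and that the resulting Martin kernels are universal scaling limits of positive solutions in the cone.
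\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$, $1<p<\infty$, and let $S$ be a non-empty connected open subset of the unit sphere in $\Rd$. We put $\Gamma=\{r\theta\colon r>0,\ \theta\in S\}$ and fix a point $\one\in S$. The complement of $S$ is assumed throughout to be non-polar, which means that the constant function $1$ is not in $W^{1,p}_0(S)$. Nothing else is required of $\partial S$. We study positive $p$-harmonic functions in $\Gamma$, that is, weak solutions of
\begin{equation}\label{eq:p}
\Div\big(|\nabla u|^{p-2}\nabla u\big)=0,
\end{equation}
with zero lateral boundary values. A homogeneous function $|x|^\gamma\omega(x/|x|)$ is of this kind precisely when $\omega$ is a positive solution of the \emph{spherical $p$-harmonic eigenvalue problem}
\begin{equation}\label{eq:sph}
-\Div_S\big(q^{p-2}\nabla_S\omega\big)=\gamma\big((p-1)\gamma+d-p\big)q^{p-2}\omega,\qquad \omega\in W_0^{1,p}(S),
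\end{equation}
where $q=(\gamma^2\omega^2+|\nabla_S\omega|^2)^{1/2}$.

The question we answer is whether the sign of $\gamma$ determines $\gamma$ and, up to a factor, $\omega$. For $p=2$ this is the simplicity of the first Dirichlet eigenvalue. For other $p$ the unknown $\gamma$ enters both sides of \eqref{eq:sph}, and no variational characterization is known. Gkikas and V\'eron \cite{GV} constructed a solution with $\gamma<0$ for every $S$, but proved uniqueness only for Lipschitz $S$.

To treat both signs together, we fix $\sigma\in\{1,-1\}$ and set
\[
\rho(x)=|x|^\sigma,\qquad \Omega_R=\{\rho<R\},\qquad \Gamma_R=\Gamma\cap\Omega_R,\qquad Q_R=\{R/2<\rho<R\}.
\]
Thus $\rho\to\infty$ at the \emph{pole}, which is infinity if $\sigma=1$ and the vertex if $\sigma=-1$. We say that a solution \emph{vanishes on the boundary} if it does so on $\partial\Gamma$ and as $\rho\to0$, in the Sobolev sense of Section~\ref{sec:prelim}. This includes continuous vanishing. A function $u\ge0$ on $\Gamma$ is \emph{of finite order} if, for some $N$,
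\begin{equation}\label{eq:order}
\int_{Q_1}u(R^\sigma x)^p\,dx=O(R^N),\qquad R\to\infty.
\end{equation}
Any polynomial bound on $u$ near the pole implies \eqref{eq:order}.

\begin{theorem}\label{thm:main}
There is exactly one $\beta>0$ for which \eqref{eq:sph} with $\gamma=\sigma\beta$ has a positive solution, and exactly one such solution $\omega$ satisfies $\omega(\one)=1$. Moreover, every positive $p$-harmonic function in $\Gamma$ which vanishes on the boundary and is of finite order is a constant multiple of
\[
M(x)=\rho(x)^\beta\,\omega(x/|x|).
\]
\end{theorem}

There is no positive solution with $\gamma=0$, see Lemma~\ref{lem:hom}. We call $M$ the Martin kernel of $\Gamma$. It also governs local solutions of a large class of equations $\Div\calA(x,\nabla u)=0$, whose continuous weak solutions are called $\calA$-harmonic. Here $\calA(x,\xi)$ is measurable in $x$ and continuous in $\xi$, and we use the following conditions.
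\begin{itemize}
\item[{\bf A1}] $\calA(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p$ and $|\calA(x,\xi)|\le\Lambda|\xi|^{p-1}$, for some $\Lambda\ge1$.
\item[{\bf A2}] $(\calA(x,\xi)-\calA(x,\zeta))\cdot(\xi-\zeta)>0$ for $\xi\ne\zeta$, and $\calA(x,\lambda\xi)=|\lambda|^{p-2}\lambda\calA(x,\xi)$ for $\lambda\neq0$.
\item[{\bf A3}] For each $\xi$, $\calA(r^\sigma\,\cdot\,,\xi)\to|\xi|^{p-2}\xi$ in $L^1_{\rm loc}(\Gamma)$ as $r\to0^+$.
\end{itemize}
We write {\bf A} for the conjunction of the three.

\begin{theorem}\label{thm:univ}
Assume {\bf A}. Let $R_0>0$ and let $u$ be a positive $\calA$-harmonic function in $\Gamma_{R_0}$ which vanishes on the boundary. Then, locally uniformly in $x\in\Gamma$,
\begin{equation}\label{eq:univ}
\lim_{r\to0^+}\frac{u(r^\sigma x)}{u(r^\sigma\one)}=M(x).
\end{equation}
If $u$ is $p$-harmonic, then in addition $r^{-\beta}u(r^\sigma\one)$ has a finite positive limit as $r\to0^+$.
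\end{theorem}

No growth condition is imposed in Theorem~\ref{thm:univ}. For $\sigma=1$ it shows that the ratio of two such $p$-harmonic functions has a finite positive limit at the vertex, along the cone over any compact subset of $S$. For general $\calA$ the function $r\mapsto u(r^\sigma\one)$ is regularly varying with index $\beta$, but it need not be comparable to a power, see Example~\ref{ex}.

We now review earlier work. In the plane, \eqref{eq:sph} was integrated by Krol' \cite{Kr} and by Kichenassamy and V\'eron \cite{KV}. Existence and uniqueness for smooth $S$ are due to Tolksdorf \cite{To}, and another proof was given by Porretta and V\'eron \cite{PV}. Akman, Lewis and Vogel \cite{ALV} treated anisotropic equations in circular cones, including the complement of a ray. The uniqueness theorem of \cite{GV} rests on the boundary Harnack theory of Lewis and Nystr\"om \cite{LN} for Lipschitz domains.

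Recently Hara \cite{Ha} extended the scale-invariant boundary Harnack principle to uniform domains. He also showed that it characterizes uniformity among bounded John domains with the capacity density condition, so this tool is not available in the generality considered here. Homogeneous solutions in cones for the fractional $p$-Laplacian were constructed by Biswas and Quaas \cite{BQ}. To our knowledge, uniqueness in arbitrary cones was previously known only for $p=2$. In that case Ancona \cite{An}, answering a question of Eremenko, proved it without \eqref{eq:order}. We do not know whether \eqref{eq:order} can be dropped for $p\neq2$. By the Harnack inequality, it is automatic whenever a Carleson estimate $\sup_{Q_R}u\le Cu(R^\sigma\one)$ holds, cf.\ \cite{AS}.

The plan of our proof comes from the work of Armstrong, Bogdan, Grzywny, Le\.zaj and Wang \cite{ABGLW} on Yaglom limits of L\'evy processes. They control ratios of harmonic functions at the vertex \emph{uniformly in the scaling parameter}. This lets them exchange the limit at the vertex with the scaling limit, and so pass to a self-similar model \cite[Theorem 4.7 and Lemma 4.10]{ABGLW}. Their uniformity comes from the boundary Harnack principle.

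Our substitute is Proposition~\ref{prop:stab}. It says that a solution which is close to a multiple of $M$ at one scale, in an integral sense, stays close to it at all scales farther from the pole, with a loss independent of the number of scales. The underlying estimate is a nonlinear maximum principle for sets of small measure, in the spirit of Berestycki, Nirenberg and Varadhan \cite{BNV} and of Damascelli and Sciunzi \cite{DS}. The degeneracy of \eqref{eq:p} is handled by Euler's identity for $M$ and a test function of Picone type, cf.\ \cite{AH}.

Section~\ref{sec:prelim} collects standard facts and constructs $M$. Section~\ref{sec:diff} contains the estimate for differences of solutions. In Section~\ref{sec:resc} we obtain uniform bounds for the rescaled solutions and prove both theorems.

\section{Notation and preliminaries}\label{sec:prelim}

Functions on $\Gamma$ are extended by zero, $|E|$ is the Lebesgue measure of $E$, and $a(\xi)=|\xi|^{p-2}\xi$. Unless indicated otherwise, constants $c,C\in(0,\infty)$ depend only on $\Gamma$, $\one$, $p$, $\Lambda$ and the function $M$ fixed after Lemma~\ref{lem:ex}.

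Since $1\notin W_0^{1,p}(S)$, Rellich's theorem on the sphere gives the Poincar\'e inequality $\|\omega\|_p\le C\|\nabla_S\omega\|_p$ on $W_0^{1,p}(S)$. In polar coordinates this yields
\begin{equation}\label{eq:hardy}
\int_{r_1<|x|<r_2}|\varphi|^p|x|^{-p}\,dx\le C\int_{r_1<|x|<r_2}|\nabla\varphi|^p\,dx,\qquad 0\le r_1<r_2\le\infty,
\end{equation}
for $\varphi\in C_c^\infty(\Gamma)$. Let $\calD$ be the completion of $C_c^\infty(\Gamma)$ in the norm $\|\nabla\varphi\|_p$. Then $\calD\subset W^{1,p}_{\rm loc}(\Rd)$, and \eqref{eq:hardy} holds on $\calD$. If a bounded sequence in $\calD$ converges a.e., then its limit is in $\calD$. Consequently $\Phi(\varphi,\psi)\in\calD$ whenever $\varphi,\psi\in\calD$ and $\Phi$ is Lipschitz with $\Phi(0,0)=0$.

Let $0<R\le\infty$. A function $u$ on $\Gamma_R$ \emph{vanishes on the boundary} if $\chi(\rho)u\in\calD$ for every smooth $\chi\colon[0,\infty)\to[0,1]$ which is constant near $0$ and has compact support in $[0,R)$. If such $u$ is $\calA$-harmonic, then its equation may be tested with every $\varphi\in\calD$ which is zero outside $\Omega_{R'}$ for some $R'<R$. A positive $\calA$-harmonic function which tends to $0$ at the lateral boundary and as $\rho\to0$ vanishes on the boundary in this sense. Indeed, the functions $\chi(\rho)(u-\eps)_+$ have compact support in $\Gamma$ and are bounded in $\calD$ by Caccioppoli's inequality.

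We fix $\eta=\chi(\rho)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, so that $\nabla\eta=0$ outside $Q_2$. Assume {\bf A1} and {\bf A2}. Let $u\ge0$ be $\calA$-harmonic in $\Gamma_R$, $R>2$, and vanish on the boundary. For $z=(u-t)_+$ with $t\ge0$, the test function $\eta^pz$ gives
\begin{equation}\label{eq:cacc}
\int_{\Omega_1}|\nabla z|^p\le C(d,p,\Lambda)\int_{Q_2}z^p.
\end{equation}
The Sobolev embedding $W^{1,1}(Q_1)\subset L^{d/(d-1)}(Q_1)$ and H\"older's inequality give
\begin{equation}\label{eq:sob}
\int_{Q_1}|F|\le C\,\big|\{x\in Q_1\colon F(x)\ne0\}\big|^{1/d}\,\|F\|_{W^{1,1}(Q_1)}.
\end{equation}

We use the following interior results, see \cite[Chapter 6]{HKM}. Under {\bf A1} and {\bf A2}, positive solutions in $\Gamma_R$, $R>1$, satisfy the Harnack inequality
\begin{equation}\label{eq:harnack}
H^{-1}u(\one)\le u\le Hu(\one)\quad\text{on each compact }K\subset\Gamma_R,
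\end{equation}
where $H$ depends on $K$ and $R$, but on $\calA$ only through $p$ and $\Lambda$. Locally bounded families of solutions are equicontinuous, with the same uniformity in $\calA$. Locally uniform limits of $p$-harmonic functions are $p$-harmonic. Finally, $p$-harmonic functions are $C^1$ by \cite{To2}.

\begin{lemma}\label{lem:hom}
If $\omega$ is a positive solution of \eqref{eq:sph}, then $\gamma\ne0$. If $\sigma$ is the sign of $\gamma$, then $|x|^\gamma\omega(x/|x|)$ vanishes on the boundary and is of finite order.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, $\nabla_S\omega\not\equiv0$. Testing \eqref{eq:sph} with $\omega$ we get $\gamma((p-1)\gamma+d-p)>0$. Hence $\gamma\neq0$, and $p\gamma+d-p$ has the sign of $\gamma$. Therefore $f(r)=\chi(r^\sigma)r^\gamma$ satisfies
\[
\int_0^\infty\big(|f'|^p+r^{-p}|f|^p\big)r^{d-1}\,dr<\infty
\]
for every cutoff $\chi$ as above. Truncating $f$ near $0$ and $\infty$, and approximating $\omega$ by functions in $C_c^\infty(S)$, we see that $f(|x|)\omega(x/|x|)\in\calD$. Condition \eqref{eq:order} follows from homogeneity.
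\end{proof}

For $\sigma=-1$ the next result is contained in \cite[Theorem B]{GV}. The same exhaustion works for both signs.

\begin{lemma}\label{lem:ex}
There are $\beta>0$ and a positive solution $\omega$ of \eqref{eq:sph} with $\gamma=\sigma\beta$.
\end{lemma}

\begin{proof}
Let $S_n\uparrow S$ be smooth domains with $\one\in S_1$ and $\overline{S_n}\subset S_{n+1}$. By \cite{To,PV}, see also \cite[Theorem A]{GV} and \cite{Kr,KV} for $d=2$, there are $\beta_n>0$ and $\omega_n\in C^1(\overline{S_n})$, positive in $S_n$ and zero on $\partial S_n$, such that $M_n=\rho^{\beta_n}\omega_n(x/|x|)$ is $p$-harmonic in the cone over $S_n$. We normalize $\|\omega_n\|_p=1$.

The numbers $2^{\beta_n}=M_n(2^\sigma\one)/M_n(\one)$ are bounded, by the Harnack inequality in the cone over $S_1$. The constant in \eqref{eq:cacc} does not depend on the cone, so $(\omega_n)$ is bounded in $W_0^{1,p}(S)$. Along a subsequence, $\beta_n\to\beta\ge0$ and $\omega_n\to\omega$ weakly in $W_0^{1,p}(S)$ and strongly in $L^p$. In particular $\|\omega\|_p=1$. By the Harnack inequality and equicontinuity, $M_n\to\rho^\beta\omega(x/|x|)$ locally uniformly in $\Gamma$, and the limit is positive and $p$-harmonic. Lemma~\ref{lem:hom} shows that $\beta>0$.
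\end{proof}

From now on we fix one such pair $(\beta,\omega)$ with $\omega(\one)=1$, and we let $M=\rho^\beta\omega(x/|x|)$. Euler's identity $x\cdot\nabla M=\sigma\beta M$ gives
\begin{equation}\label{eq:euler}
|x|\,|\nabla M(x)|\ge\beta M(x)>0,\qquad x\in\Gamma.
\end{equation}
This leads to a well-known form of the strong comparison principle, cf.\ \cite{To}.

\begin{lemma}\label{lem:scp}
Let $t>0$. If $v\le tM$ is $p$-harmonic in $\Gamma$, then $v\equiv tM$ or $v<tM$ in $\Gamma$.
\end{lemma}

\begin{proof}
At a contact point, $\nabla v=t\nabla M\ne0$. Near this point $tM-v\ge0$ solves a linear equation in divergence form with the bounded, uniformly elliptic matrix $\int_0^1Da\big((1-s)\nabla v+st\nabla M\big)\,ds$. By the linear Harnack inequality, the contact set is open. It is also closed in the connected set $\Gamma$.
\end{proof}

\section{Estimates of differences of solutions}\label{sec:diff}

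For $s_1,s_2\ge0$ we let
\[
\Psi(s_1,s_2)=s_1^{p-2}(s_1-s_2)_+^2,\qquad \Psi(0,s_2)=0.
\]
This function is $C^1$, homogeneous of degree $p$, non-decreasing in $s_1$ and non-increasing in $s_2$. Moreover, $\Psi\le s_1^p$ and $|\nabla\Psi|\le Cs_1^{p-1}$.

Throughout this section, $U$ and $V$ are positive $p$-harmonic functions in $\Gamma_R$, $R>2$, which vanish on the boundary, and \emph{one of them equals $tM$} for some $t>0$. The constants will not depend on $t$, $U$, $V$ or $R$. Let $w=(U-V)_+$ and $F=\Psi(U,V)$. On $\{w>0\}$ we put
\[
h=\frac wU,\qquad g=|\nabla U|+|\nabla V|,\qquad e=g^{p-2}|\nabla w|^2,\qquad f=g^ph^2.
\]
Elsewhere we set $h=e=f=0$, and the pointwise estimates below refer to $\{w>0\}$. Note that $g>0$ by \eqref{eq:euler}, and
\[
h\le1,\qquad |\nabla w|\le g,\qquad F=U^ph^2,\qquad \sqrt{ef}=g^{p-1}h|\nabla w|.
\]
In particular $e,f\le g^p$ are integrable on $\Omega_2$.

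If $h<1/2$, then $U<2V$, and so $U\le2tM$, whichever of the two functions is $tM$. Since $|x|<2$ on $Q_1\cup Q_2$, \eqref{eq:euler} shows that at each point of $Q_1\cup Q_2$ where $w>0$,
\begin{equation}\label{eq:alt}
h\ge1/2\qquad\text{or}\qquad U\le4g/\beta.
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\int_{\Omega_1}(e+f)\le C\int_{Q_2}F$.
\end{lemma}

\begin{proof}
Let $m=\max\{p,2\}$. Recall the elementary inequalities
\begin{align*}
(a(\xi)-a(\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\
|a(\xi)-a(\zeta)|&\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{align*}
We test the equations for $U$ and $V$ with $\eta^mw\in\calD$ and subtract. This gives
\[
\int\eta^me\le C\int_{Q_2}X,\qquad\text{where}\quad X=\eta^{m-1}g^{p-2}|\nabla w|\,Uh.
\]
We claim that $X\le\eps\eta^m(e+f)+C_\eps F$ on $Q_2$, for every $\eps>0$. If $p\ge2$, then Young's inequality, used twice, gives
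\[
X\le\eps\eta^pe+C_\eps(\eta g)^{p-2}U^2h^2\le\eps\eta^pe+\eps\eta^pf+C'_\eps F.
\]
If $p<2$, we use \eqref{eq:alt}. Where $U\le4g/\beta$, we have
\[
X\le\eps\eta^2e+C_\eps g^{p-2}U^2h^2\le\eps\eta^2e+C'_\eps F.
\]
Where $h\ge1/2$, we have
\[
X\le2\eta g^{p-1}Uh^2\le\eps\eta^{p/(p-1)}f+C_\eps F\le\eps\eta^2f+C_\eps F.
\]
The claim is proved. Thus, for every $\eps>0$,
\begin{equation}\label{eq:e}
\int\eta^me\le\eps\int\eta^m(e+f)+C_\eps\int_{Q_2}F.
\end{equation}

Next we test the equation for $U$ with $\eta^mw^2/U$. This function is in $\calD$, because $(s_1-s_2)_+^2/s_1$ is Lipschitz and homogeneous of degree one on the quadrant. Since $\nabla(w^2/U)=2h\nabla w-h^2\nabla U$, we obtain
\begin{equation}\label{eq:picone}
\int\eta^mh^2|\nabla U|^p\le2\int\eta^m\sqrt{ef}+C\int_{Q_2}\eta^{m-1}g^{p-1}Uh^2.
\end{equation}
We have $g\le2|\nabla U|+|\nabla w|$, so either $|\nabla U|\ge g/4$ or $|\nabla w|\ge g/2$. Hence
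\[
f\le4^ph^2|\nabla U|^p+4e.
\]
Furthermore, $\eta^{m-1}g^{p-1}Uh^2\le\eps\eta^mf+C_\eps F$, because $(m-1)p/(p-1)\ge m$, and $2\sqrt{ef}\le\eps f+e/\eps$. We insert these bounds in \eqref{eq:picone} and absorb the terms with $\eps f$, to get
\[
\int\eta^mf\le C\int\eta^me+C\int_{Q_2}F.
\]
Together with \eqref{eq:e} for small $\eps$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:W11}
We have $\|F\|_{W^{1,1}(Q_1)}\le C\int_{Q_2}F$.
\end{proposition}

\begin{proof}
Since $U,V\in W^{1,p}(Q_1)$, the chain rule gives $F\in W^{1,1}(Q_1)$ and
\[
|\nabla F|\le CU^{p-1}gh^2+2U^{p-1}h|\nabla w|.
\]
By Young's inequality, $U^{p-1}gh^2\le F+f$. For the last term we use \eqref{eq:alt}. If $h\ge1/2$, then $U^{p-1}h|\nabla w|\le2U^{p-1}gh^2$. If $U\le4g/\beta$, then $U^{p-1}h|\nabla w|\le C\sqrt{ef}$. Therefore $|\nabla F|\le C(e+f+F)$ on $Q_1$. By Lemma~\ref{lem:energy}, it remains to show that
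\begin{equation}\label{eq:Ff}
\int_{Q_1}F\le C\int_{Q_1}f.
\end{equation}

Let $z=(U-\frac32V)_+$. Where $h<1/2$, \eqref{eq:alt} gives $F\le Cf$. Where $h\ge1/2$, we have $z\ge U/4$, so $F\le4^pz^p$. On $\{z>0\}$ we have $h>1/3$, hence $|\nabla z|^p\le Cg^p\le9Cf$. Now \eqref{eq:Ff} follows from \eqref{eq:hardy}, applied to $\eta z\in\calD$ on $Q_1$.
\end{proof}

\section{Rescaled solutions}\label{sec:resc}

\subsection{Uniform stability}

Let $0<R_0\le\infty$ and let $u$ be a positive $p$-harmonic function in $\Gamma_{R_0}$ which vanishes on the boundary. For $R>0$ we define
\[
u_R(x)=R^{-\beta}u(R^\sigma x),\qquad x\in\Gamma_{R_0/R}.
\]
This is again a solution vanishing on the boundary, and the rescaling leaves $M$ unchanged. For $R<R_0$ and $t>0$ we let
\begin{gather*}
J^+(t,R)=\int_{Q_1}\Psi(u_R,tM),\qquad J^-(t,R)=\int_{Q_1}\Psi(tM,u_R),\\
E^\pm(t,R)=\{x\in\Gamma\cap Q_1\colon\pm(u_R(x)-tM(x))>0\}.
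\end{gather*}
Note that $J^+$ is non-increasing and $J^-$ is non-decreasing in $t$. By a change of variables, $\int_{Q_2}\Psi(u_R,tM)=2^{\sigma d+p\beta}J^+(t,2R)$, and similarly for $J^-$. Hence Proposition~\ref{prop:W11} and \eqref{eq:sob} give
\begin{equation}\label{eq:step}
J^\pm(t,R)\le C_0\,|E^\pm(t,R)|^{1/d}\,J^\pm(t,2R),\qquad 2R<R_0,
\end{equation}
where $C_0$ does not depend on $u$, $t$ or $R$.

The following is the key result of the paper. Its proof is an iteration of De Giorgi type, in which each change of level is accompanied by a change of scale.

\begin{proposition}\label{prop:stab}
There is $c_0>0$, independent of $u$ and $R_0$, with the following property for either sign. If $R<R_0$, $t>0$, $0<\eps\le1/2$ and $J^\pm(t,R)\le c_0\eps^2t^p$, then
\[
J^\pm\big((1\pm\eps)t,2^{-k}R\big)\le8^{-k}J^\pm(t,R),\qquad k=0,1,\ldots.
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $u_R/t$, we reduce to $t=R=1$. Since $M>0$ on $\Gamma$ and $|Q_1|<\infty$, there is $c_1>0$ such that, for measurable $E\subset\Gamma\cap Q_1$,
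\begin{equation}\label{eq:c1}
\int_EM^p\le c_1\qquad\text{implies}\qquad C_0|E|^{1/d}\le1/8.
\end{equation}
Let $t_k=1\pm\eps(1-2^{-k})\in[1/2,3/2]$ and $j_k=J^\pm(t_k,2^{-k})$. By monotonicity in $t$, it suffices to show that $j_k\le8^{-k}j_0$ for all $k$.

Suppose this holds for some $k$. By \eqref{eq:step},
\[
J^\pm(t_k,2^{-k-1})\le C_0|Q_1|^{1/d}j_k\le Cc_0\eps^28^{-k}.
\]
Let $E=E^\pm(t_{k+1},2^{-k-1})$. On $E$ the integrand of $J^\pm(t_k,2^{-k-1})$ is at least $\Psi(t_{k+1},t_k)M^p$ for the upper sign, and at least $\Psi(t_k,t_{k+1})M^p$ for the lower sign. Since $|t_{k+1}-t_k|=\eps2^{-k-1}$, in both cases it is at least $c\eps^24^{-k}M^p$. Therefore
\[
\int_EM^p\le C_1c_02^{-k}\le C_1c_0,
\]
with $C_1$ independent of $k$, $\eps$ and $c_0$. We choose $c_0=c_1/C_1$. By \eqref{eq:c1}, \eqref{eq:step} and monotonicity in $t$,
\[
j_{k+1}\le\tfrac18J^\pm(t_{k+1},2^{-k})\le\tfrac18j_k.
\]
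This completes the induction.
\end{proof}

\subsection{Uniform integrability}

In this subsection $u$ is a positive $\calA$-harmonic function in $\Gamma_{R_0}$ which vanishes on the boundary. We put
\[
v^r(x)=\frac{u(r^\sigma x)}{u(r^\sigma\one)},\qquad \calA^r(x,\xi)=\calA(r^\sigma x,\xi),\qquad 0<r<R_0.
\]
The function $v^r$ is $\calA^r$-harmonic in $\Gamma_{R_0/r}$. Conditions {\bf A1} and {\bf A2} pass from $\calA$ to $\calA^r$ with the same $\Lambda$, so the constants in \eqref{eq:cacc} and \eqref{eq:harnack} can be chosen independent of $r$.

\begin{lemma}\label{lem:ui}
Assume {\bf A1} and {\bf A2}. Then $\limsup_{r\to0^+}\int_{Q_1}(v^r)^p\le C$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $R_0>4$. Let $I(r)=\int_{Q_1}(v^r)^p$ and $r\le1$. By \eqref{eq:harnack},
\[
\int_{Q_2}(v^r)^p=2^{\sigma d}\,v^r(2^\sigma\one)^p\,I(2r)\le CI(2r).
\]
Let $K\subset\Gamma\cap Q_1$ be compact. By \eqref{eq:harnack} there is $H=H(K)$ such that $z=(v^r-H)_+$ is zero on $K$. By \eqref{eq:cacc} and \eqref{eq:hardy},
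\[
\|z^p\|_{W^{1,1}(Q_1)}\le C\|z\|^p_{W^{1,p}(Q_1)}\le CI(2r),
\]
with $C$ independent of $K$. Hence \eqref{eq:sob} gives
\[
I(r)\le2^p\int_{Q_1}z^p+2^pH^p|Q_1|\le C\,|(\Gamma\cap Q_1)\setminus K|^{1/d}\,I(2r)+2^pH^p|Q_1|.
\]
For $K$ large enough we get $I(r)\le I(2r)/2+C$ for all $r\le1$. Since $I$ is bounded on $[1,2]$, the lemma follows by iteration.
\end{proof}

\begin{lemma}\label{lem:compact}
Assume {\bf A}. Every sequence $r_n\to0^+$ has a subsequence along which $v^r$ converges, locally uniformly in $\Gamma$ and in $L^p(Q_1)$. The limit $v$ is positive and $p$-harmonic in $\Gamma$, vanishes on the boundary, is of finite order, and satisfies $v(\one)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:harnack} and equicontinuity, a subsequence converges locally uniformly to a positive function $v$ with $v(\one)=1$. For $R\ge1$ we have $v^r(R^\sigma x)=v^r(R^\sigma\one)\,v^{Rr}(x)$. By Lemma~\ref{lem:ui} and the iterated Harnack inequality, there is $N$ such that
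\[
\limsup_{r\to0^+}\int_{Q_1}v^r(R^\sigma x)^p\,dx\le CR^N,\qquad R\ge1.
\]
By Fatou's lemma, $v$ is of finite order. By the rescaled inequality \eqref{eq:cacc}, for each cutoff $\chi$ the functions $\chi(\rho)v^r$ are bounded in $\calD$ as $r\to0^+$. Thus $v$ vanishes on the boundary, $\nabla v^r\to\nabla v$ weakly in $L^p_{\rm loc}(\Gamma)$, and $v^r\to v$ in $L^p(Q_1)$ by Rellich's theorem.

We identify the equation by Minty's method. Let $p'=p/(p-1)$. Along a further subsequence, $\calA^r(x,\nabla v^r)\to T$ weakly in $L^{p'}_{\rm loc}(\Gamma)$, and $\Div T=0$. For $0\le\zeta\in C_c^\infty(\Gamma)$,
\[
\int\zeta\,\calA^r(x,\nabla v^r)\cdot\nabla v^r=-\int v^r\calA^r(x,\nabla v^r)\cdot\nabla\zeta\ \to\ -\int v\,T\cdot\nabla\zeta=\int\zeta\,T\cdot\nabla v.
\]
By {\bf A1} and {\bf A3}, $\calA^r(\cdot,\xi)\to a(\xi)$ strongly in $L^{p'}_{\rm loc}(\Gamma)$ for each $\xi$. We may therefore pass to the limit in
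\[
\int\zeta\,\big(\calA^r(x,\nabla v^r)-\calA^r(x,\xi)\big)\cdot(\nabla v^r-\xi)\ge0.
\]
It follows that, at almost every point, $(T-a(\xi))\cdot(\nabla v-\xi)\ge0$ for all rational $\xi$, and so for all $\xi$. Taking $\xi=\nabla v-sy$ with $y\in\Rd$, dividing by $s$ and letting $s\downarrow0$, we get $T=a(\nabla v)$. Hence $v$ is $p$-harmonic.
\end{proof}

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:hom} and~\ref{lem:ex}, it suffices to prove the last assertion for the function $M$ fixed in Section~\ref{sec:prelim}. Let $u$ be as in that assertion, so that $R_0=\infty$. By \eqref{eq:harnack}, for each compact $K\subset\Gamma$ there is $H_K$ such that
\begin{equation}\label{eq:HK}
H_K^{-1}u_R(\one)M\le u_R\le H_Ku_R(\one)M\quad\text{on }K,\qquad R>0.
\end{equation}

\emph{Step 1. The numbers $u_{2^n}(\one)$, $n\ge0$, are bounded.} Choose a compact set $K\subset\Gamma\cap Q_1$ with $\int_{Q_1\setminus K}M^p\le c_0/4$, and let $t_n=u_{2^n}(\one)/H_K$. By \eqref{eq:HK}, $J^-(t_n,2^n)\le c_0t_n^p/4$. Proposition~\ref{prop:stab} with $\eps=1/2$ and $k=n$ gives
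\[
\int_{Q_1}\Psi(M/2,u/t_n)=t_n^{-p}J^-(t_n/2,1)\le8^{-n}c_0/4.
\]
If $t_n\to\infty$ along a subsequence, then the left-hand side tends to $2^{-p}\int_{Q_1}M^p>0$, which is impossible.

\emph{Step 2. The ratio $u/M$ is bounded.} By \eqref{eq:order}, there is $N\ge0$ such that $\int_{Q_1}u_R^p=O(R^N)$. Fix a compact set $L\subset\Gamma\cap Q_1$ with $C_0|(\Gamma\cap Q_1)\setminus L|^{1/d}\le2^{-N-1}$. We claim that, for $t>0$,
\begin{equation}\label{eq:claim}
u_{2^n}\le tM\ \text{ on $L$ for all large $n$}\qquad\text{implies}\qquad u\le tM\ \text{ on }\Gamma.
\end{equation}
Indeed, for large $n$ and all $k\ge0$, \eqref{eq:step} gives
\[
J^+(t,2^n)\le2^{-(N+1)k}J^+(t,2^{n+k})\le2^{-(N+1)k}\int_{Q_1}u_{2^{n+k}}^p.
\]
The right-hand side tends to $0$ as $k\to\infty$. So $J^+(t,2^n)=0$ for all large $n$, and then for all $n\in\mathbb{Z}$ by \eqref{eq:step}. The annuli $Q_{2^n}$ cover $\Rd$ up to a null set, which proves \eqref{eq:claim}. By Step~1 and \eqref{eq:HK}, the hypothesis of \eqref{eq:claim} holds for some $t$. Hence
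\[
t^*=\sup_\Gamma u/M\in(0,\infty).
\]

\emph{Step 3. We have $u=t^*M$.} Since $0<u_{2^n}\le t^*M$, the sequence $(u_{2^n})_{n\ge0}$ is relatively compact for locally uniform convergence in $\Gamma$. By Lemma~\ref{lem:scp}, each subsequential limit either equals $t^*M$ or is everywhere smaller than $t^*M$. If the second case always occurred, then
\[
\limsup_{n\to\infty}\,\max_L\frac{u_{2^n}}{M}<t^*,
\]
and \eqref{eq:claim} would contradict the definition of $t^*$. Thus $u_{2^{n_i}}\to t^*M$ for some $n_i\to\infty$. By dominated convergence, $J^-(t^*,2^{n_i})\to0$.

Fix $\eps\in(0,1/2]$ and $n\in\mathbb{Z}$. For large $i$, Proposition~\ref{prop:stab} with $k=n_i-n$ gives
\[
J^-\big((1-\eps)t^*,2^n\big)\le J^-(t^*,2^{n_i}).
\]
Letting $i\to\infty$, we see that the left-hand side is zero. Since $n$ is arbitrary, $u\ge(1-\eps)t^*M$ on $\Gamma$. We finish by letting $\eps\to0$.
\end{proof}

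\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Theorem~\ref{thm:main}, every limit in Lemma~\ref{lem:compact} equals $M$. Therefore $v^r\to M$ as $r\to0^+$, locally uniformly in $\Gamma$ and in $L^p(Q_1)$. This proves \eqref{eq:univ}.

Now let $u$ be $p$-harmonic and put $\ell(r)=r^{-\beta}u(r^\sigma\one)$, so that $u_r=\ell(r)v^r$. Since $\Psi$ is continuous and $\Psi(s_1,s_2)\le s_1^p$, the convergence in $L^p(Q_1)$ gives
\[
\ell(R)^{-p}J^\pm(\ell(R),R)\to0,\qquad R\to0^+.
\]
Fix $\eps\in(0,1/4)$, and fix $R$ so small that Proposition~\ref{prop:stab} applies with $t=\ell(R)$ for both signs. Then
\begin{equation}\label{eq:last}
\lim_{k\to\infty}J^\pm\big((1\pm\eps)\ell(R),2^{-k}R\big)=0.
\end{equation}

Let $K\subset\Gamma\cap Q_1$ be a compact set of positive measure. Suppose that $\ell(2^{-k}R)\ge(1+2\eps)\ell(R)$ for infinitely many $k$. Since $v^r\to M$ uniformly on $K$, for large such $k$ we have $u_{2^{-k}R}\ge(1+3\eps/2)\ell(R)M$ on $K$. This contradicts \eqref{eq:last} with the upper sign. In the same way, the lower sign shows that $\ell(2^{-k}R)\ge(1-2\eps)\ell(R)$ for all large $k$.

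Furthermore, $\ell(\lambda r)/\ell(r)=\lambda^{-\beta}v^r(\lambda^\sigma\one)\to1$ as $r\to0^+$, uniformly in $\lambda\in[1,2]$. Consequently,
\[
(1-2\eps)\ell(R)\le\liminf_{r\to0^+}\ell(r)\le\limsup_{r\to0^+}\ell(r)\le(1+2\eps)\ell(R).
\]
Both limits are thus finite and positive, and their ratio is at most $(1+2\eps)/(1-2\eps)$. Since $\eps$ is arbitrary, they are equal.
\end{proof}

\begin{example}\label{ex}
Let $p=2$, $\sigma=1$ and $\kappa\in\R$. Define $b$ by
\[
\beta(\beta+d-2)\,b(r)=\frac{\kappa(2\beta+d-2)}{\ln r}+\frac{\kappa(\kappa-1)}{\ln^2r},\qquad 0<r<R_0,
\]
where $R_0<1$ is so small that $|b|\le1/2$, and put $b(r)=0$ for $r\ge R_0$. With $\theta=x/|x|$, the field
\[
\calA(x,\xi)=\xi+b(|x|)\big(\xi-(\xi\cdot\theta)\theta\big)
\]
satisfies {\bf A}. Separation of variables shows that $u(x)=M(x)\ln^\kappa(1/|x|)$ is $\calA$-harmonic in $\Gamma_{R_0}$ and vanishes on the boundary. The limit in \eqref{eq:univ} is the same for all $\kappa$, while the normalization $u(r\one)=r^\beta\ln^\kappa(1/r)$ depends on the equation.
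\end{example}

\end{document}
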